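# A sharp limit on sonoluminescence heating set by the water temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The highest temperature that a collapsing argon bubble can reach at a given peak pressure is obtained in closed form from the temperature and vapor pressure of the water. For uniform bubble pressure and unit Lewis number, we prove the limit for every bubble size, shape and compression history, and show that it is sharp. It survives dissociation and ionization at arbitrary rates, and it holds for high moments of the temperature when heat and vapor diffuse at different rates. The limit falls by 1.9% per kelvin of water temperature. At 1 GPa it is 24,500 K for water at 2.5 °C and 13,500 K at 33 °C.

---

Single bubble sonoluminescence (SBSL) [1] is far brighter in cold water than in warm water [2]. Hilgenfeldt, Lohse, and Moss [3] traced this to bubble stability. For three water temperatures, at one frequency and one gas content, they located the strongest drive that a stable bubble tolerates and passed the result to a gas dynamical code. Water vapor entered only as a pressure in the Rayleigh–Plesset (RP) equation.

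Later work gave the vapor a larger role. Vazquez and Putterman [4] found that a hundredfold gain in light on cooling can come with little change in ambient radius. Vapor is trapped during the collapse and lowers the peak temperature [5–7]. This hinders upscaling to low frequencies [8] and favors cold water [9], and chemical reactions add to the effect [10]; see [11] for a review.

These calculations follow particular bubbles. They leave open how hot *any* bubble can become in water of temperature $T_0$, if size, frequency and waveform are chosen freely. One might hope, for instance, to let the vapor condense while keeping the heat. The only general estimate known to us is of the Noltingk–Neppiras type [12]: a monatomic gas compressed adiabatically from the vapor pressure $p_v$ to a pressure $p$ reaches $T_0(p/p_v)^{2/5}$.

We show that any temperature $T>T_0$, anywhere in the bubble, requires

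$$
p\;\ge\; e\,p_v\,\Delta(T)\left(\frac{T}{T_0}\right)^{a},
\qquad
\Delta(T)=\int_{T_0}^{T}\frac{b(T')-a}{T'}\,dT' . \tag{1}
$$

Here $e$ is Euler's number. The quantities $a=5/2$ and $b(T)>a$ are the isobaric heat capacities per particle of argon and vapor, in units of $k_B$. Equality in (1) defines the ceiling $T_m(p)$, listed in Table I. It lies a factor of three to four below the adiabatic estimate.

| water temperature | 2.5 °C | 20 °C | 33 °C |
|---|---|---|---|
| $p_v$ [kPa] | 0.734 | 2.339 | 5.034 |
| adiabatic estimate, 1 GPa | 78 | 52 | 40 |
| $T_m$, $b=4$, 1 GPa | 24.5 | 17.1 | 13.5 |
| $T_m$, with vibrations, 1 GPa | 18.4 | 12.9 | 10.3 |
| $T_m$, $b=4$, 3 GPa | 36.7 | 25.5 | 20.1 |
| optimal vapor fraction, $b=4$, 1 GPa | 0.15 | 0.16 | 0.18 |

TABLE I. Bubble temperatures in $10^3$ K, with $p_v$ from [3]. For rigid molecules $b=4$ and $\Delta=\frac32\ln(T/T_0)$; these ceilings also hold with chemistry. The row with vibrations is for non-reacting vapor with harmonic modes at 2295, 5255 and 5400 K [8].

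We describe the interior by the usual uniform-pressure approximation [13], for an ideal mixture of argon and vapor. Let $n$ be the number density, $x$ the vapor mole fraction, and $D_t$ the derivative along the number-averaged velocity $\mathbf v$. Put

$$
\theta=\ln(T/T_0),\qquad L=\ln[p(t)/p_v],\qquad c=a+(b-a)x .
$$

The balances of vapor and enthalpy are

$$
nD_tx=\nabla\cdot(K\nabla x), \tag{2}
$$

$$
nc\,D_t\theta=\nabla\cdot(\lambda\nabla\theta)+\lambda|\nabla\theta|^2+(b-a)K\nabla x\cdot\nabla\theta+n\dot L . \tag{3}
$$

Here $K>0$ is $n$ times the diffusivity, and $k_B\lambda$ is the heat conductivity. Both may depend on the state in any smooth way. The Lewis number is $\mathrm{Le}=\lambda/(Kc)$.

A hard core leaves (3) unchanged. With a volume $k_BT/p+\text{const}$ per particle, the compression term in the equation for $T$ is still $nk_BT\,\dot p/p$. Viscous heating and thermal and pressure diffusion are neglected. We consider smooth solutions in a bounded moving domain, which need not be spherical.

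Our main tool is the function

$$
G(\theta,x,L)=a\theta+x\Delta-\ln x-L . \tag{4}
$$

It is constant in an adiabatic compression at fixed composition. It vanishes if that compression started from saturated gas at $T_0$. We assume that, initially and at the wall,

$$
xp\ge p_v,\qquad G\le0 . \tag{5}
$$

This covers a wall at $T_0$ that is saturated, or supersaturated because of a finite accommodation coefficient. It also covers a heated interface, since along the saturation curve of water $d\ln p_v/d\ln T>7>b$. The natural initial state is the bubble at maximum radius. If that state is slightly undersaturated, $p_v$ is replaced by the smallest initial value of $xp$.

*The precise claim is that (1) holds at every point with $T>T_0$ if $\mathrm{Le}=1$, if (5) holds, and if $p(t)$ is nondecreasing.* The proof combines the Shvab–Zeldovich idea of a common diffusion operator for heat and species [14] with the method of invariant regions [15]. The new element is the region, which moves with the pressure.

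Write $\eta=1/x-\Delta$. Then $G_\theta=c$, $G_x=-\eta$, and

$$
\nabla\eta=-\nabla x/x^2-(b-a)\nabla\theta .
$$

Subtract $\eta$ times (2) from (3). The terms in $\dot L$ and in $\nabla x\cdot\nabla\theta$ cancel. With $\lambda=Kc$ we are left with

$$
nD_tG=\nabla\cdot(K\nabla G)+K\left(c|\nabla\theta|^2-\frac{|\nabla x|^2}{x^2}\right). \tag{6}
$$

For $\theta>0$, $G$ is convex in $x$ with its minimum at $x=1/\Delta$. The minimum value is

$$
G_1(\theta,L)=a\theta+1+\ln\Delta-L .
$$

Define $F=G$ where $x\Delta<1$ and $F=G_1$ where $x\Delta\ge1$. Then $F$ is continuous, $F\le G$, and $F\ge G_1$ for $\theta>0$. Since (1) is the statement $G_1\le0$, it suffices to prove $F\le0$.

The minimum principle for (2), together with (5) and $\dot p\ge0$, gives $xp\ge p_v$ throughout the bubble. Hence $F>0$ is possible only where $\theta>0$.

Suppose $F>0$ somewhere at time $t_1$. For small $\epsilon>0$, the function $F-\epsilon t$ then has a positive maximum over $0\le t\le t_1$. By (5), this maximum lies inside the bubble at some $t>0$. There are two cases.

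(i) *$x\Delta<1$ at the maximum.* Near this point $F=G$. At the point, $\nabla G=0$, $\nabla^2G\le0$ and $D_tG\ge\epsilon$. The first relation reads $c\nabla\theta=\eta\nabla x$, so

$$
c|\nabla\theta|^2=\frac{(1-x\Delta)^2}{c}\,\frac{|\nabla x|^2}{x^2}\le\frac{|\nabla x|^2}{x^2}. \tag{7}
$$

Equation (6) now gives $D_tG\le0$, a contradiction.

(ii) *$x\Delta\ge1$ at the maximum.* We have $G_1\le F$ nearby, with equality at the point, so $G_1-\epsilon t$ also has a maximum there. As $G_1$ increases with $\theta$, we get $\nabla\theta=0$ and $\nabla^2\theta\le0$. Equation (3) then gives $cD_t\theta\le\dot L$. Moreover $\hat c:=\partial_\theta G_1=a+(b-a)/\Delta\le c$. Thus

$$
\epsilon\le D_tG_1\le(\hat c/c-1)\dot L\le0, \tag{8}
$$

again a contradiction. This proves (1).

While the pressure falls after its peak, (3) forbids any growth of an interior temperature maximum. So $T_m(p_{max})$ bounds the whole flash, as long as the wall stays below it.

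The ceiling cannot be lowered. Given $T$ with $\Delta(T)>1$, start from a uniform saturated mixture at $T_0$ with

$$
x=1/\Delta(T), \tag{9}
$$

and compress it adiabatically. This solves (2), (3) and (5) with $G\equiv0$, and it reaches $T$ with equality in (1). For a cold wall, it describes the core of a bubble compressed faster than diffusion can act.

The optimum (9) is broad. At 20 °C and 1 GPa, with $b=4$, all such adiabats with $0.05\le x\le0.4$ come within 20% of $T_m$. Trapped fractions of order 10%, as found in simulations [7], lie in this range.

The bound $F\le0$ also shows why drying the bubble does not help. In both cases above it implies, for $T>T_0$,

$$
x\;\ge\;\frac{p_v}{p}\left(\frac{T}{T_0}\right)^{5/2}. \tag{10}
$$

The diffusion that removes vapor also removes heat, so hot gas cannot be dry. Gas at 15,000 K and 1 GPa in water at 20 °C contains at least 4% vapor.

*Chemical reactions* are unavoidable at the temperatures of Table I. We now show that the ceiling with $b=4$ holds for any reaction rates, provided $T_m<44{,}000$ K. Let all species diffuse with the thermal diffusivity, let fragments recombine at the wall, and let reactions conserve the excluded volume. The ratio H:O then stays 2:1 everywhere, because any deviation obeys a diffusion equation with zero data.

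Let $n$ now count argon nuclei plus water units, whatever their chemical state, and let $x$ be the share of water units. Let $\nu n$, with $\nu\ge1$, be the true particle density. Define $T_*$ by writing the thermal and chemical enthalpy per unit as $ck_BT_*$, with $b=4$ and with energies measured from the ground states of Ar and H$_2$O.

Element abundances and enthalpy have no reaction terms. They therefore obey the equations of a non-reacting mixture at temperature $T_*$, except that the compression term is $\nu nk_BT\dot L$. Thus (2) and (3) hold for $x$ and $\theta_*=\ln(T_*/T_0)$, with $\dot L$ in (3) multiplied by $\Gamma=\nu T/T_*$. We impose (5) on these variables.

Set $\hat c=c$ in case (i). In both cases the pressure now contributes $(\Gamma\hat c/c-1)\dot L$ to the rate of change of $F$. The proof therefore stands if $\Gamma\hat c\le c$. For this it is enough that each extra particle cost an enthalpy of at least $\hat c\,k_BT$, that is,

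$$
cT_*\ge cT+\hat c\,(\nu-1)T. \tag{11}
$$

Indeed, (11) and $\hat c\le c$ give $cT_*\ge\hat c\nu T$, and they also give $T\le T_*$.

To verify (11), note that any mixture of H, H$_2$, OH, O and O$_2$ with H:O = 2:1 is a positive combination of the six channels in Table II. A channel satisfies (11) if $E+\gamma k_BT\ge\hat c\,m\,k_BT$. Vibrational and electronic excitation only add to the left side.

| H$_2$O → | $E$ [eV] | $m$ | $\gamma$ |
|---|---|---|---|
| H + OH | 5.1 | 1 | 2 |
| ½H$_2$ + OH | 2.9 | 1/2 | 5/4 |
| H$_2$ + O | 5.0 | 1 | 2 |
| H$_2$ + ½O$_2$ | 2.5 | 1/2 | 5/4 |
| 2H + ½O$_2$ | 7.0 | 3/2 | 11/4 |
| 2H + O | 9.5 | 2 | 7/2 |

TABLE II. Reaction energy $E$ [16], number $m$ of extra particles, and gain $\gamma$ in translational and rotational heat capacity.

The last channel is the most restrictive. Since $\hat c\le4$ always, it establishes (11) up to $k_BT=2.1$ eV, and hence $T\le T_*$ in that range. Also $\hat c\le a+1/\theta_*$ for $\theta_*>0$, so $\hat c\le3$ once $T_*\ge e^2T_0\approx2200$ K. This extends (11) to $k_BT=3.8$ eV, or 44,000 K. Ionization, which costs more than 12 eV per electron, satisfies (11) throughout this range.

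We conclude that $T\le T_*\le T_m$ until $T$ first reaches 44,000 K. If $T_m$ is below that value, this never happens.

*Unequal diffusivities* destroy the pointwise argument but leave a bound on high moments. Consider non-reacting vapor with constant $b$ and nondecreasing $p$. Let $T=T_0$ and $xp\ge p_v$ initially and at the wall. Let the wall be impermeable to argon and only absorb vapor. Suppose that, for some $q>1$,

$$
4\,\mathrm{Le}\,(q-1)(q+c)\ge q^2(1+\mathrm{Le})^2 \tag{12}
$$

everywhere. We claim that

$$
\left\langle\left(\frac{T}{T_m}\right)^{q}\right\rangle\le e\left[1+\frac ba\,\frac{N_v}{N_g}\,(1+q\alpha L)\right],
\qquad \alpha=\frac1a-\frac1b . \tag{13}
$$

The average is over the $N_g$ argon atoms, and $N_v$ is the initial number of vapor molecules. The proof uses a power-type Lyapunov functional of the kind introduced for reaction–diffusion systems in [17].

Introduce the heat capacity density $\varrho=nc$ and the vapor's share of it, $\omega=bx/c$. Then $\kappa:=1/c=1/a-\alpha\omega$. With $\mathbf u=\mathbf v-(b-a)K\nabla x/\varrho$ and $D_u=\partial_t+\mathbf u\cdot\nabla$, Eqs. (2) and (3) become

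$$
\begin{aligned}
&\partial_t\varrho+\nabla\cdot(\varrho\mathbf u)=0,\qquad
\varrho D_u\omega=\nabla\cdot(Kc\nabla\omega),\\
&\varrho D_uT=\nabla\cdot(\lambda\nabla T)+\varrho\kappa T\dot L .
\end{aligned} \tag{14}
$$

The minimum principle gives $T\ge T_0$ and $xp\ge p_v$ throughout.

The surface $G=0$ is $\theta=\psi_0(\omega,L):=\kappa\,(L+\ln x)$, where $x=\omega/(b\kappa)$. We use this formula for all $0<\omega<1/(a\alpha)$. Its derivatives in $\omega$ are

$$
\psi_0'=\frac1{a\omega}-\alpha\ln\frac{xp}{p_v},\qquad
\psi_0''=-\frac{c}{(a\omega)^2}.
$$

So $\psi_0$ has a single maximum. It lies at $x\Delta=1$ and has the value $\theta_m=\ln(T_m/T_0)$. Let $\psi=\psi_0$ to the left of the maximum and $\psi=\theta_m$ to the right. Then $\psi$ is concave and nondecreasing in $\omega$, with locally Lipschitz derivative. Wherever $xp\ge p_v$, it satisfies

$$
0\le\psi\le\theta_m,\qquad -\psi''\ge c\,\psi'^2,\qquad \partial_L\psi\ge\kappa . \tag{15}
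$$

For a constant $\delta>0$, put

$$
\Phi=\exp\{q[\theta-\psi(\omega+\delta,L)-\alpha\delta L]\},\qquad I=\int\varrho\,\Phi\,dV .
$$

By (14) and an integration by parts, $\dot I$ has three contributions.

(i) Compression contributes $q\dot L\int\varrho\Phi\,[\kappa(\omega)-\partial_L\psi-\alpha\delta]\,dV$. This is nonpositive, because $\partial_L\psi\ge\kappa(\omega+\delta)=\kappa(\omega)-\alpha\delta$.

(ii) With $\mathbf A=\nabla\theta$ and $\mathbf B=\psi'\nabla\omega$, diffusion contributes

$$
-q\int Kc\,\Phi\left[\mathrm{Le}\,(q-1)|\mathbf A|^2-q(1+\mathrm{Le})\,\mathbf A\cdot\mathbf B+q|\mathbf B|^2-\psi''|\nabla\omega|^2\right]dV .
$$

Since $c$ increases with $\omega$, (15) shows that the last two terms in the bracket sum to at least $(q+c)|\mathbf B|^2$. The bracket is then nonnegative by (12).

(iii) The wall contributes

$$
\oint\left(\Phi_T\,\lambda\,\partial_nT+\Phi_\omega\,Kc\,\partial_n\omega-\Phi j\right)dS,
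$$

where $\partial_n$ is the outward derivative and $j\ge0$ is $b$ times the condensation flux. The first and last terms are nonpositive. Impermeability to argon means $Kc\,\partial_n\omega=-(1-\omega)j$. The function $e^{-q\psi}$ is convex and nonincreasing in $\omega$, and at the wall it lies between 0 and 1. Its slope at $\omega+\delta$ is therefore at least $-1/\delta$. The wall contributes at most $\oint j\,dS/\delta$, whose time integral is at most $bN_v/\delta$.

Initially $\Phi\le1$, so $I\le aN_g+bN_v(1+1/\delta)$ at all times. Choose $\delta=1/(q\alpha L)$, with $L$ taken at the time of interest. Then $\Phi\ge e^{-1}(T/T_m)^q$. Since $\varrho$ is at least $a$ times the argon density, (13) follows.

For $b=4$, condition (12) with $q=30$ admits $0.65\le\mathrm{Le}\le1.5$ in argon and $0.55\le\mathrm{Le}\le1.8$ in pure vapor. The room temperature values are about 0.9 and 0.55, respectively. Taking $L=13$ and $N_v/N_g=20$, we get $\langle T^{30}\rangle^{1/30}\le1.34\,T_m$. For $0.8\le\mathrm{Le}\le1.25$, one may take $q=100$, and the factor drops to $1.11$. As $\mathrm{Le}\to1$, $q$ may tend to infinity and the factor tends to one.

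The peak pressure is hard to measure, but it is controlled by the collapse speed, which is accessible by Mie scattering [18]. The RP equation with sound radiation [11] reads

$$
\rho_l\left(R\ddot R+\tfrac32\dot R^2\right)=p-P_\infty(t)+\frac{R}{c_l}\dot p-\frac{4\mu_l\dot R+2\sigma}{R}.
$$

Here $\rho_l$, $c_l$, $\mu_l$ and $\sigma$ are the density, sound speed, viscosity and surface tension of the water, and $P_\infty$ is the applied pressure. For $\Pi=p-\rho_lc_l\dot R$, this gives

$$
\frac{R}{c_l}\dot\Pi=\tfrac32\rho_l\dot R^2-p+P_\infty+\frac{4\mu_l\dot R+2\sigma}{R}.
$$

Let $-U\le\dot R\le0$ during the collapse. Let $P_1$, a few bar, bound both $P_\infty+2\sigma/R$ and the pressure at maximum radius. Whenever $\Pi>\rho_lU(c_l+\frac32U)+P_1$, we have $p>\frac32\rho_lU^2+P_1$ and hence $\dot\Pi<0$. So $\Pi$ never exceeds this level. Since $p\le\Pi$, up to the minimum radius

$$
p\le\rho_lU\left(c_l+\tfrac32U\right)+P_1 . \tag{16}
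$$

For $U=1$ km/s, a typical measured value [18], this is at most about 3.0 GPa at all three water temperatures. Equations (1) and (16) thus bound the bubble temperature by one observable and the material constants of water.

The water temperature dependence follows by differentiating (1). For $b=4$ and fixed $p$,

$$
\frac{d\ln T_m}{dT_0}=\frac1{T_0}-\frac{1}{\frac52+1/\ln(T_m/T_0)}\,\frac{d\ln p_v}{dT_0}. \tag{17}
$$

At 20 °C and 1 GPa this is $-1.9\%$ per kelvin. Cooling from 33 °C to 2.5 °C raises every ceiling in Table I by a factor of about 1.8.

The thermal emission of weakly ionized argon varies roughly as $\exp(-15.8\,\mathrm{eV}/k_BT)$ [19]. Along the two 1 GPa ceilings of Table I, this factor changes by about 450 and 2400. That is comparable to the observed two to three orders of magnitude [2,4]. This comparison is only an estimate of sensitivity, and we have not calculated a photon number. Also, $T_m$ is an envelope over all bubbles. One whose vapor fraction is far from (9) can be much cooler and can respond differently to $T_0$.

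In conclusion, the water temperature limits SBSL heating through the vapor pressure, independently of the stability boundaries of [3]. At a given peak pressure, no choice of bubble size or compression rate improves on the adiabatic compression of a saturated mixture with vapor fraction $1/\Delta$. The derivation excludes shock waves, strongly nonideal plasma, and species segregation by thermal or pressure diffusion [20]. Chemistry and unequal diffusivities have been treated separately, not together.

Three measurements would test the result.

(i) The spectral temperature and the collapse speed should be recorded for the same bubble. A temperature of 20,000 K in water at 20 °C requires at least 1.5 GPa. A clear violation of (1) and (16) would point to one of the excluded mechanisms or to a failure of the RP description.

(ii) The water temperature should be varied at fixed collapse speed. Reference [3] expects only a weak effect once forcing and relative saturation are held fixed. The ceiling involves neither quantity, so bubbles near the optimum (9) should still follow (17).

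(iii) The vapor pressure should be lowered at fixed $T_0$ with a nonvolatile solute. At fixed peak pressure near 1 GPa, the ceiling then rises as $p_v^{-0.36}$, whatever the solute does to viscosity and gas solubility.

---

[1] D. F. Gaitan, L. A. Crum, C. C. Church, and R. A. Roy, J. Acoust. Soc. Am. **91**, 3166 (1992).

[2] B. P. Barber *et al.*, Phys. Rev. Lett. **72**, 1380 (1994).

[3] S. Hilgenfeldt, D. Lohse, and W. C. Moss, Phys. Rev. Lett. **80**, 1332 (1998).

[4] G. E. Vazquez and S. J. Putterman, Phys. Rev. Lett. **85**, 3037 (2000).

[5] W. C. Moss *et al.*, Phys. Rev. E **59**, 2986 (1999).

[6] A. J. Colussi and M. R. Hoffmann, J. Phys. Chem. A **103**, 11336 (1999).

[7] B. D. Storey and A. J. Szeri, Proc. R. Soc. Lond. A **456**, 1685 (2000).

[8] R. Toegel, B. Gompf, R. Pecha, and D. Lohse, Phys. Rev. Lett. **85**, 3165 (2000).

[9] K. Yasui, Phys. Rev. E **64**, 016310 (2001).

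[10] L. Yuan, Phys. Rev. E **72**, 046309 (2005); arXiv:physics/0501041.

[11] M. P. Brenner, S. Hilgenfeldt, and D. Lohse, Rev. Mod. Phys. **74**, 425 (2002).

[12] B. E. Noltingk and E. A. Neppiras, Proc. Phys. Soc. B **63**, 674 (1950).

[13] A. Prosperetti, L. A. Crum, and K. W. Commander, J. Acoust. Soc. Am. **83**, 502 (1988).

[14] F. A. Williams, *Combustion Theory*, 2nd ed. (Benjamin/Cummings, Menlo Park, 1985).

[15] H. F. Weinberger, Rend. Mat. **8**, 295 (1975); K. N. Chueh, C. C. Conley, and J. A. Smoller, Indiana Univ. Math. J. **26**, 373 (1977).

[16] M. W. Chase, *NIST-JANAF Thermochemical Tables*, 4th ed. (1998).

[17] K. Masuda and K. Takahashi, Japan J. Appl. Math. **4**, 47 (1987).

[18] K. R. Weninger, B. P. Barber, and S. J. Putterman, Phys. Rev. Lett. **78**, 1799 (1997); B. Gompf and R. Pecha, Phys. Rev. E **61**, 5253 (2000).

[19] S. Hilgenfeldt, S. Grossmann, and D. Lohse, Nature **398**, 402 (1999).

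[20] B. D. Storey and A. J. Szeri, J. Fluid Mech. **396**, 203 (1999).
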